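\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Brown-Erd\H{o}s-S\'os Conjecture for Structured Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Brown-Erd\H{o}s-S\'os conjecture for two broad classes of linear triple systems, with no restriction on the density constant. The associativity of a Latin square of order $n$ is measured by its number of octahedra, which lies between $n^4$ and $n^5$, the maximum being attained by groups. We show that a partial Latin square with $n^{4+\varepsilon}$ octahedra contains $k$ edges on at most $k+3$ vertices for every $k\ge k_0(\varepsilon)$ and all large $n$. Already $17n^4$ octahedra force $k$ edges on at most $k+5$ vertices for every $k\le 2n$. For large $k$, this gives the conjecture with a power saving in all groups, and in all systems with an approximate quotient of polynomial size. We also prove the conjecture for every $k$, including the $(7,4)$ case, for all systems defined over finite fields by formulas of bounded complexity.
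\end{abstract}

\maketitle

\section{Introduction}

A triple system is \textit{linear} if no two of its edges share two vertices. An \textit{$(s,k)$-configuration} consists of $k$ edges whose union has at most $s$ vertices. The conjecture of Brown, Erd\H{o}s and S\'os \cite{BES} asserts that, for fixed $k\ge3$ and $\delta>0$, every large linear triple system with $n$ vertices and $\delta n^2$ edges contains a $(k+3,k)$-configuration. It is also conjectured that $n^{2-o(1)}$ edges do not suffice; see \cite{AS}. Ruzsa and Szemer\'edi \cite{RS} proved both statements for $k=3$.

For general $k$, one can find $k$ edges on $k+O(\log k/\log\log k)$ vertices \cite{CGLS}, and $n^{2-\varepsilon}$ edges suffice for $k+O(\log k)$ vertices \cite{JMMS}. The \textit{constant deficiency} version of the conjecture asks for $k+O(1)$ vertices \cite{CGLS, ST}. The bound $k+3$ is known when $\delta$ is large enough, by work of Santos and Tyomkyn \cite{SaT} and of Gishboliner and Solymosi \cite{GSo}; see \cite{KL} for large uniformity. For arbitrarily small $\delta$ it is known when the triples lie in the multiplication table of a finite group. This is due to Solymosi \cite{Sol} for $k=4$, and to Nenadov, Sudakov and Tyomkyn \cite{NST}, Long \cite{Long} and Wong \cite{Wong} in general.

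In this paper we show that, for large $k$, the group law can be replaced by a faint trace of associativity. We also prove the conjecture for algebraically defined systems, which need not have even this trace. We do not settle the conjecture in general.

It is standard that the conjecture reduces to \textit{partial Latin squares of order $n$}, that is, linear triple systems with parts $X,Y,Z$ of size at most $n$ and with every edge meeting every part. We write $xy=z$ if $\{x,y,z\}$ is an edge. An equation between products includes the assertion that both are defined. An \textit{octahedron} is a tuple $(x,x',y,y',a,a',b,b')$, with $x,x',a,a'\in X$ and $y,y',b,b'\in Y$, such that
\begin{equation}\label{eq:oct}
xy=x'y',\qquad ay=a'y',\qquad xb=x'b',\qquad ab=a'b'.
\end{equation}
Repetitions are allowed. Every Latin square has at least $n^4$ octahedra, namely those with $x=x'$, and at most $n^5$. A group table has $n^5$, and Gowers and Long \cite{GL} showed that $\Omega(n^5)$ octahedra force an approximate group structure.

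A \textit{cherry} is a tuple $(x,x',y,y')$ with $x\ne x'$ and $xy=x'y'$. It \textit{lies in} the octahedra which begin with it. Our first main result needs only one cherry lying in many octahedra.

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $C_k$ such that the following holds. Let $H$ be a partial Latin square of order $n$ in which some cherry lies in at least $Q$ octahedra.
\begin{enumerate}
\item[(a)] If $\ell\ge2$ is an integer, $k\ge12\ell$ and $Q\ge C_kn^{1+1/\ell}$, then $H$ contains $k$ edges spanning at most
\[k+3-\left\lfloor\frac{k-12\ell}{4\ell-2}\right\rfloor\]
vertices. In particular, $H$ contains a $(k+3,k)$-configuration.
\item[(b)] If $Q\ge16n$, then $H$ contains a $(k+5,k)$-configuration for every $k\le2n$.
\end{enumerate}
\end{theorem}

Averaging over cherries gives a statement in terms of the total count.

\begin{corollary}\label{cor:count}
Let $\ell\ge2$ and $k\ge12\ell$. A partial Latin square of order $n$ with at least $(C_k+1)n^{4+1/\ell}$ octahedra contains a $(k+3,k)$-configuration. One with at least $17n^4$ octahedra contains a $(k+5,k)$-configuration for every $k\le2n$.
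\end{corollary}

Thus the constant deficiency conjecture holds unless the number of octahedra is within a constant factor of its trivial value. In groups, Corollary \ref{cor:count} gives a power saving, whereas the results of \cite{Long, NST, Wong} assume positive density.

\begin{corollary}\label{cor:groups}
For every $k\ge24$ there is a constant $C'_k$ with the following property. Let $X,Y,Z$ be subsets of size at most $n$ of an arbitrary group, regarded as disjoint vertex classes. Then every set of at least $C'_kn^{31/16}$ triples $(x,y,xy)\in X\times Y\times Z$ contains a $(k+3,k)$-configuration.
\end{corollary}

The known lower bounds of the form $n^{2-o(1)}$ go back to Behrend's construction in the integers; see \cite{RS}, and \cite{KSW} for the recent case $k=6$. Corollary \ref{cor:groups} shows that no construction inside a group can give such a bound for $k\ge24$. The next corollary also covers, for large $k$, non-associative constructions that are built in layers.

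\begin{corollary}\label{cor:quotient}
Let $H$ be a partial Latin square of order $n$ with $\delta n^2$ edges. Suppose that $X$ and $Y$ are partitioned into classes $X_i$ and $Y_j$ of size at most $n/N$. Suppose also that, for each $z$, the pairs $(x,y)$ with $xy=z$ lie in at most $D$ of the sets $X_i\times Y_j$, where $D\le\delta n/2$. Then Theorem \ref{thm:main} applies with
\[Q=\frac{\delta^6N^4}{8D^3}\,n.\]
In particular, fix $\varepsilon>0$ and $k\ge12\lceil8/\varepsilon\rceil$. If $n$ is large, $N\ge n^\varepsilon$, $D\le\min\{N^{5/4},n^{1-\varepsilon}\}$ and $H$ has at least $n^{2-\varepsilon/50}$ edges, then $H$ contains a $(k+3,k)$-configuration.
\end{corollary}

For example, if $H$ lies in a quasigroup with a quotient of order $N$, then one can take $D=N$.

The other natural source of extremal examples is algebraic geometry over finite fields. Gishboliner and Shapira \cite{GSh} used polynomial equations and quadratic residues to construct dense linear triple systems with no $3\times3$ grid, which is one of the $(9,6)$-configurations. Our second main result says that no construction of this kind can disprove the conjecture, for any $k$.

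\begin{theorem}\label{thm:definable}
Fix $k\ge3$, $\delta>0$ and first-order formulas $\nu(x,p)$ and $\eta(x,y,z,p)$ in the language of rings, where $x,y,z$ are $m$-tuples of variables. There is an $n_0$ such that the following holds for every finite field $\mathbb F$ and every value of the parameters $p$. Suppose that $\nu$ defines a set $V\subseteq\mathbb F^m$ of size $n\ge n_0$, and that $\eta$ defines a set of ordered triples of distinct elements of $V$ whose underlying sets form a linear triple system $H$ with at least $\delta n^2$ edges. Then $H$ contains a $(k+3,k)$-configuration.
\end{theorem}

Theorem \ref{thm:definable} covers all systems given by boundedly many polynomial equations and inequations of bounded degree, together with power residue conditions of bounded order. It concerns the defined system itself, and not its arbitrary dense subsystems.

The proof of Theorem \ref{thm:main} adapts the local averaging of \cite{GSo}, with a cherry in place of the base edge. Octahedra are the $4$-cycles of an auxiliary graph on pairs of vertices, which also appears in \cite{GL, ST}. Looking for cycles among the $4$-cycles through one edge of a graph is the idea behind the cube theorem of Erd\H{o}s and Simonovits \cite{ES}. The proof of Theorem \ref{thm:definable} applies the standard method of deforming a point by Hensel's lemma and then descending to a pseudofinite field.

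\section{The Link Lemma}

The \textit{deficiency} of a family of triples is the number of vertices it spans minus the number of triples. We first turn the octahedra through a cherry into a graph whose cycles lower the deficiency.

Call a sequence of distinct vertices and edges of a graph \textit{admissible} if every edge in it comes after both of its ends. We refer to the terms of the sequence as \textit{steps}.

\begin{lemma}[Link Lemma]\label{lem:link}
Suppose that a cherry of a partial Latin square $H$ of order $n$ lies in at least $Q$ octahedra. Then there is a graph $\Lambda$ with at most $2n$ vertices and at least $(Q-4n)/4$ edges, with the following property. Every admissible sequence in $\Lambda$ yields a list of distinct edges of $H$, consisting of two initial edges followed by two edges for each step. Every initial segment of this list has deficiency at most $3+v-e$, where $v$ is the number of vertex steps it has begun and $e$ is the number of edge steps it has completed.
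\end{lemma}

\begin{proof}
Let $(x,x',y,y')$ be the cherry. By linearity $y\ne y'$. For $a\in X$ there is at most one $a'$ with $ay=a'y'$, and $a'$ determines $a$. Hence $a\mapsto a'$ is an injective partial map which sends $x$ to $x'$. It has no fixed point, since $y\ne y'$. In the same way, the equation $xb=x'b'$ defines an injective partial map $b\mapsto b'$ on $Y$ which sends $y$ to $y'$. The octahedra through the cherry correspond to the pairs $(a,b)$ with $ab=a'b'$.

Discard the pairs in which $a\in\{x,x'\}$, or $a'=x$, or $b=y$. At most $4n$ pairs are lost. Choose a random set $R\subseteq X$ which contains $x$, omits $x'$, and contains every other vertex independently with probability $1/2$. Let
\[A=\{a\in R\setminus\{x\}: a'\text{ is defined and }a'\notin R\},\qquad B=\{b\in Y\setminus\{y\}:b'\text{ is defined}\}.\]
Let $\Lambda$ be the bipartite graph on $A\cup B$ in which $a$ is joined to $b$ when $ab=a'b'$. Each remaining pair is an edge of $\Lambda$ with probability $1/4$, so we may fix $R$ with $e(\Lambda)\ge(Q-4n)/4$.

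For a pair $(a,b)$ with $ab=a'b'$, consider the two edges
\[T(a,b)=\{a,b,ab\},\qquad T'(a,b)=\{a',b',ab\}\]
of $H$. Our list begins with $T(x,y),T'(x,y)$. A vertex step $a\in A$ contributes $T(a,y),T'(a,y)$, a vertex step $b\in B$ contributes $T(x,b),T'(x,b)$, and an edge step $(a,b)$ contributes $T(a,b),T'(a,b)$.

These edges are distinct. Indeed, different steps use different pairs in $(A\cup\{x\})\times(B\cup\{y\})$, so the edges $T$ are distinct. The edges $T'$ are distinct because both partial maps are injective. Finally, the $X$-vertex of each $T$ lies in $R$, while that of each $T'$ does not.

The two initial edges span five vertices, so they have deficiency $3$. In a vertex step, the first edge adds at most two vertices and the second adds at most one. Thus the deficiency exceeds its previous value by at most $1$, both during and after the step. In an edge step, the vertices $a,a',b,b'$ are already present. The first edge adds at most one vertex and the second adds none. Thus the deficiency does not rise during the step, and it has fallen by at least $1$ at the end.
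\end{proof}

\section{The Lifting Lemma}

Let $K$ be a perfect field, and let $L=K((t^{\mathbb Q}))$ be the field of Hahn series over $K$ with rational exponents. Recall that $L$ is perfect and henselian, and that $K$ is algebraically closed in $L$. Let $\mathcal O$ be the valuation ring of $L$, and let $\pi:\mathcal O\to K$ be the residue map. A \textit{section} of a subfield $F\subseteq K$ is a ring homomorphism $\sigma:F\to\mathcal O$ such that $\pi(\sigma(u))=u$ for all $u\in F$.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Every section $\sigma$ of a subfield $F\subseteq K$ extends to a section of $K$. If $u\in K$ is transcendental over $F$, then the extension may be chosen to send $u$ to any prescribed element of $\pi^{-1}(u)$.
\end{lemma}

\begin{proof}
By Zorn's lemma, it is enough to extend $\sigma$ to $F(u)$ in the following three cases.

Suppose first that $u$ is transcendental over $F$. Sending $u$ to any element of $\pi^{-1}(u)$ defines a homomorphism $F[u]\to\mathcal O$. The image of a nonzero element has nonzero residue, and is therefore a unit. So the homomorphism extends to $F(u)$.

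Next, suppose that $u$ is separable algebraic over $F$, with minimal polynomial $f$. Then $u$ is a simple root of the reduction of $\sigma(f)$. By Hensel's lemma, $\sigma(f)$ has a root in $\pi^{-1}(u)$, and we send $u$ to this root.

Finally, suppose that the characteristic is $p>0$, that $u\notin F$ and that $u^p\in F$. We send $u$ to the unique $p$-th root of $\sigma(u^p)$ in $L$. This root lies in $\mathcal O$ and has residue $u$.
\end{proof}

We will use Lemma \ref{lem:lift} to find an infinite Latin square, to which the following observation applies.

\begin{lemma}\label{lem:greedy}
Let $H$ be a linear triple system with parts $X,Y,Z$, where $X$ is infinite, $Y$ is nonempty, and every edge meets every part. If every two vertices from different parts lie in an edge, then $H$ contains a $(k+3,k)$-configuration for every $k$.
\end{lemma}

\begin{proof}
Start with one edge, and add edges one at a time while keeping the deficiency at most $3$. Let $\mathcal F$ be the current family and let $W$ be its vertex set. If two vertices of $W$ from different parts lie in no edge of $\mathcal F$, add the edge of $H$ through them. This does not raise the deficiency.

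Otherwise, by linearity, $|\mathcal F|$ equals the product of the sizes of any two parts of $W$. So the three parts have a common size $s\ge1$, and the deficiency is $3s-s^2\le2$. Add the edge through a vertex of $X\setminus W$ and a vertex of $Y\cap W$. This raises the deficiency by at most $1$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be the graph given by Lemma \ref{lem:link}.

For (a), we use the theorem of Faudree and Simonovits \cite{FS}: for all $\ell,s\ge2$ there is a constant $c(\ell,s)$ such that every graph with at most $m$ vertices and at least $c(\ell,s)m^{1+1/\ell}$ edges contains $s$ internally disjoint paths of length $\ell$ with the same two ends. Since $\ell\le k/12$, we can choose $C_k$ so that $\Lambda$ contains $k$ such paths.

Traverse the paths one after another, always taking an edge as soon as both of its ends have been taken. The first path uses $\ell+1$ vertex steps and $\ell$ edge steps. Each later path uses $\ell-1$ vertex steps and $\ell$ edge steps. After $j\ge1$ complete paths, the list therefore has
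\[k_j=4\ell+4+(j-1)(4\ell-2)\]
edges, and $v-e=2-j$. While the next path is being traversed, $v-e\le3-j$. Hence, for $k_j\le k<k_{j+1}$, the first $k$ edges of the list have deficiency at most $6-j$. As $k_3=12\ell$, the relevant index is
\[j=3+\left\lfloor\frac{k-12\ell}{4\ell-2}\right\rfloor<k,\]
and (a) follows.

For (b), we have $e(\Lambda)\ge3n$. The components of $\Lambda$ which are trees contain fewer than $2n$ edges in total. So the components which contain a cycle have at least $n$ edges in total. Traverse these components one after another. Within a component, begin with any vertex, choose each later vertex adjacent to an earlier one, and again take each edge as soon as both of its ends have been taken.

A completed component contributes at most $0$ to $v-e$, and the current component contributes at most $2$. Thus every initial segment of the list has deficiency at most $5$. The list has more than $2n$ edges, which proves (b).
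\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
If $x=x'$ in \eqref{eq:oct}, then $y=y'$, $a=a'$ and $b=b'$. So at most $n^4$ octahedra do not begin with a cherry. A cherry is determined by $x,x',y$, so there are at most $n^3$ cherries. Hence some cherry lies in at least $C_kn^{1+1/\ell}$ octahedra in the first case, and in at least $16n$ in the second. Now apply Theorem \ref{thm:main}.
\end{proof}

For the remaining corollaries, define the \textit{pair graph} $\Gamma$ of $H$. It is the bipartite graph on $X^2$ and $Y^2$ in which $(x,x')$ is joined to $(y,y')$ when $xy=x'y'$. The octahedra of $H$ are exactly the closed walks of length $4$ in $\Gamma$ which start in $X^2$. By two applications of the Cauchy-Schwarz inequality, a bipartite graph with $E$ edges and parts of sizes $P_1,P_2$ has at least
\begin{equation}\label{eq:c4}
E^4/(P_1P_2)^2
\end{equation}
such walks starting in its first part.

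\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let the given system have $\delta n^2$ edges, and let $d(z)$ denote the degree of $z\in Z$. Then
\[e(\Gamma)=\sum_{z\in Z}d(z)^2\ge\delta^2n^3.\]
If $xy=x'y'$, then $x^{-1}x'=y(y')^{-1}$. Thus $\Gamma$ is the disjoint union, over group elements $g$, of the subgraphs $\Gamma_g$ induced by the pairs with $x^{-1}x'=g$ and the pairs with $y(y')^{-1}=g$.

Let $r_g$ and $s_g$ be the sizes of the two parts of $\Gamma_g$. We have $r_g,s_g\le n$ and $\sum r_g,\sum s_g\le n^2$. Therefore
\[\sum_g(r_gs_g)^{2/3}\le\Big(\sum_gr_g^{4/3}\Big)^{1/2}\Big(\sum_gs_g^{4/3}\Big)^{1/2}\le n^{7/3}.\]
By \eqref{eq:c4} and H\"older's inequality, the number of octahedra is at least
\[\sum_{g:\,r_gs_g>0}\frac{e(\Gamma_g)^4}{(r_gs_g)^2}\ge\frac{e(\Gamma)^4}{\big(\sum_g(r_gs_g)^{2/3}\big)^3}\ge\delta^8n^5.\]
If $\delta\ge(C_k+1)^{1/8}n^{-1/16}$, this is at least $(C_k+1)n^{9/2}$, and Corollary \ref{cor:count} applies with $\ell=2$.
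\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the pairs of distinct vertices from a common class. Each part of $\Gamma'$ has size at most $n^2/N$, and each edge of $\Gamma'$ is a cherry.

For each $z$, the $d(z)$ edges through $z$ fall into at most $D$ groups according to the classes they meet. Every ordered pair of distinct edges in one group gives an edge of $\Gamma'$. Hence
\[e(\Gamma')\ge\sum_{z\in Z}\left(\frac{d(z)^2}{D}-d(z)\right)\ge\frac{\delta^2n^3}{D}-\delta n^2\ge\frac{\delta^2n^3}{2D}.\]
By \eqref{eq:c4}, some edge of $\Gamma'$ is the first edge of at least
\[\frac{e(\Gamma')^3}{(n^2/N)^4}\ge\frac{\delta^6N^4}{8D^3}\,n\]
closed walks of length $4$. This proves the first assertion.

Under the assumptions of the second assertion, $D\le\delta n/2$ for large $n$, and
\[Q\ge\tfrac18\,n^{1+\varepsilon/4-6\varepsilon/50}=\tfrac18\,n^{1+0.13\varepsilon}.\]
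The assumptions force $\varepsilon\le1$. So $\ell=\lceil8/\varepsilon\rceil$ satisfies $\ell\ge2$ and $1/\ell<0.13\varepsilon$, and Theorem \ref{thm:main}(a) applies for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:definable}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. The orders $q$ of the fields then tend to infinity. Let $K$ be a nonprincipal ultraproduct of these fields. It is an $\aleph_1$-saturated pseudofinite field. Let $V\subseteq K^m$ and $E\subseteq V^3$ be the sets defined by $\nu$ and $\eta$. By \L o\'s's theorem, $E$ defines a linear triple system with no $(k+3,k)$-configuration. We use three standard facts about $K$.
\begin{enumerate}
\item[(F1)] The field $K$ is perfect and pseudo-algebraically closed \cite{Ax}. Consequently, an existential sentence with parameters in $K$ which holds in a regular extension of $K$ also holds in $K$; see \cite[Chapter 11]{FJ}.
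\item[(F2)] Every definable subset of a power of $K$ is defined by an existential formula with parameters in $K$ \cite{CDM}.
\item[(F3)] If a nonempty definable set has Zariski closure of dimension $d$, then the corresponding finite sets have size $\Theta(q^d)$ along the ultrafilter \cite{CDM}.
\end{enumerate}

By (F2), fix an existential formula $\theta$ which defines $E$. Let $K_0$ be a countable elementary subfield of $K$ containing $p$ and the parameters of $\theta$. Let $L$ and $\mathcal O$ be as in Section 3, with $K$ embedded in $L$ as the constant series. The extension $L/K$ is regular. Let $E_L$ be the set of triples over $L$ which satisfy $\theta$. By (F1), two triples of $E_L$ that agree in two positions are equal, since a failure of this is expressed by an existential sentence.

Let $d$ be the dimension of $V$. Since $n\to\infty$ and the systems have $\Theta(n^2)$ edges, (F3) shows that $d\ge1$ and that $E$ has dimension $2d$. By saturation, there is a triple $(x,y,z)\in E$ of transcendence degree $2d$ over $K_0$. From now on, all sections are required to fix $K_0$ pointwise. A section $\sigma$ of $K$ is a field embedding, and $\theta$ is existential, so
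\begin{equation}\label{eq:lifted}
(\sigma(x),\sigma(y),\sigma(z))\in E_L.
\end{equation}

We claim that each of $x,y,z$ is algebraic over the field generated by $K_0$ and the other two. Suppose, for instance, that a coordinate $u$ of $z$ is transcendental over $K_0(x,y)$. By Lemma \ref{lem:lift}, some section of $K$ fixes $K_0(x,y)$ and sends $u$ to $u+t$. By \eqref{eq:lifted}, this gives a second triple of $E_L$ beginning with $x,y$, which is impossible.

Thus any two of $x,y,z$ together have transcendence degree $2d$ over $K_0$. Each of them lies in $V$, and so has transcendence degree at most $d$. It follows that each has transcendence degree exactly $d$, and that any two are algebraically independent over $K_0$. The extension $K/K_0$ is regular, because $K_0$ is perfect and algebraically closed in $K$. Therefore any two of the fields $K_0(x),K_0(y),K_0(z)$ are linearly disjoint over $K_0$; see \cite[Chapter 2]{FJ}.

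Let $X,Y,Z$ be the sets of images of $x,y,z$, respectively, under all sections of $K$. These sets are disjoint, since their elements have the distinct residues $x,y,z$. The set $X$ is infinite, because a transcendental coordinate $u$ of $x$ can be sent to $u+t^j$ for any $j\ge1$. By the above, the triples of $E_L$ in $X\times Y\times Z$ form a linear triple system.

We check that every two vertices from different parts lie in an edge. Take, say, $\sigma_1(x)\in X$ and $\sigma_2(y)\in Y$. By linear disjointness,
\[K_0[x,y]\cong K_0[x]\otimes_{K_0}K_0[y].\]
Hence there is a homomorphism $K_0[x,y]\to\mathcal O$ which agrees with $\sigma_1$ on $K_0[x]$ and with $\sigma_2$ on $K_0[y]$. Its composition with $\pi$ is the identity, so it sends nonzero elements to units and extends to a section of $K_0(x,y)$. By Lemma \ref{lem:lift}, it extends further to a section $\sigma$ of $K$. Now \eqref{eq:lifted} gives the required edge. The other two pairs of parts are treated in the same way.

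By Lemma \ref{lem:greedy}, there are $k$ triples of $E_L$, with distinct underlying sets, on at most $k+3$ vertices. The existence of distinct vertices carrying this pattern of triples is an existential sentence over $K$. By (F1), it holds in $K$. So $E$ contains a $(k+3,k)$-configuration, a contradiction.
\end{proof}

\end{document}
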